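\documentclass[11pt]{article}
\usepackage[width=17cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\vspace{-4em}\huge Deforming type one generalized Calabi--Yaus}
\author{Claude}
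\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bailey, Cavalcanti and Gualtieri proved that if the twisting class of a compact type one generalized Calabi--Yau manifold $M^{2n}$ vanishes, then the structure deforms into one with compact leaves and $b_i(M)\geq 2$ for $0<i<2n$. We prove both conclusions with no assumption on the twisting class in three situations: if the periods of the structure avoid a closed set of measure zero, if $M$ has the homotopy type of a compact K\"ahler manifold, and if $\dim M\leq 4$. The bound on the dimension is optimal. In every even dimension from six on we construct a structure, with zero 3-form, which no deformation, small or large, turns into one with compact leaves. From dimension eight on, the underlying manifold has no fibration over the 2-torus with symplectic fibers. In every even dimension from six on we also find examples with $b_2=1$ and $b_3=0$, the least possible values.
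\end{abstract}

\section*{Introduction}

In the generalized complex geometry of Hitchin \cite{Hi} and Gualtieri \cite{Gu}, a type one generalized Calabi--Yau structure gives a codimension two symplectic foliation, defined by a closed complex 1-form $\Omega$. Such structures appear on the type change locus of stable generalized complex manifolds \cite{CG18}. The easiest ones to understand are the \emph{proper} ones, whose leaves are compact: these are families of symplectic manifolds over an elliptic curve.

The basic result on their topology is due to Bailey, Cavalcanti and Gualtieri \cite[Theorem 1.9]{BCG}. They show, in the manner of Tischler \cite{Ti}, that a compact type one generalized Calabi--Yau $M^{2n}$ always fibers over $T^2$. If a cohomological invariant, the \emph{twisting class}, is zero, they show further that the structure deforms into a proper one, that $M$ is symplectic and that $b_i(M)\geq2$ for $0<i<2n$. Pal and Poddar \cite{PP} have extended the fibration arguments to certain structures of higher type. Nilmanifolds show that $M$ need not be symplectic in general \cite{CG04}, but to our knowledge it has not been decided whether the other two conclusions need the hypothesis. The main question is whether every compact type one generalized Calabi--Yau is a deformation of a proper one.

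We first obtain both conclusions for an arbitrary twisting class when $[\Omega]$ lies outside an exceptional set of measure zero, when $M$ is homotopy equivalent to a compact K\"ahler manifold, and when $n\leq 2$ (Theorem \ref{theo:main}). We then show that the answer to the main question is negative for every $n\geq3$, even if the background 3-form is zero at the start and is allowed to vary. In dimension six the obstruction comes from Seiberg--Witten theory (Theorem \ref{theo:six}). In higher dimensions it is cohomological, and it excludes all proper structures on the manifold (Theorem \ref{theo:eight}). The bound on the Betti numbers also fails for every $n\geq 3$ (Theorem \ref{theo:betti}). So each of the three conclusions above holds unconditionally if and only if $2n\leq4$.

\section{Deformations of type one generalized Calabi--Yau structures}

Throughout, $M^{2n}$ is compact, connected and without boundary, $\mc A^\bullet$ denotes its complex valued forms, and cohomology has real coefficients unless others are indicated.

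\subsection{The twisting class and the exceptional periods}

\begin{definition}
Let $H$ be a closed real 3-form. A \emph{type one generalized Calabi--Yau structure} on $(M,H)$ is given by a form $\rho=e^{\sigma}\wedge\Omega$, where $\Omega\in\mc A^1$ and $\sigma=B+i\omega\in\mc A^2$ satisfy
\begin{equation}\label{eq:gcy}
d\Omega=0,\qquad (H+d\sigma)\wedge\Omega=0,\qquad \omega^{n-1}\wedge\Omega\wedge\ol\Omega\neq0\ \text{ everywhere}.
\end{equation}
The real and imaginary parts of $\Omega$ define a foliation $\mc F$, and $\omega$ is symplectic on its leaves. The structure is \emph{proper} if the leaves are compact. A \emph{deformation} is a continuous path $(H_t,\rho_t)$ of type one generalized Calabi--Yau structures.
\end{definition}

The first two equations in \eqref{eq:gcy} say that $d\rho+H\wedge\rho=0$. Every nontrivial real combination of $\Re\Omega$ and $\Im\Omega$ is nowhere zero, hence not exact, so the classes of these two forms span a plane in $H^1(M)$. The leaves of a proper structure are the fibers of a fiber bundle $M\to T^2$ \cite[Theorem 1.9]{BCG}.

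Let $\mc I^\bullet=\Omega\wedge\mc A^{\bullet-1}$ and $\mc Q^\bullet=\mc A^\bullet/\mc I^\bullet$. Both are complexes under $d$, and $\rho$ determines $\sigma$ up to $\mc I^2$.

\begin{definition}[\cite{BCG}]
The \emph{twisting class} is $[H+d\sigma]\in H^3(\mc I)$.
\end{definition}

The complex $\mc Q$ makes sense for any closed $\Omega\in\mc A^1$ with $\Omega\wedge\ol\Omega$ nowhere zero. Let $\mc C\subset H^1(M;\CC)$ be the open set of classes of such forms. No nonzero real covector is a multiple of $\Omega$, so $\mc Q$ is elliptic and has finite dimensional cohomology. We put
$$h(\Omega)=\dim_\CC H^3(\mc Q),\qquad r(\Omega)=\operatorname{rank}_\R\big(H^3(M)\to H^3(\mc Q)\big).$$

To vary $\Omega$, fix a space $\mc U$ of closed complex 1-forms mapping isomorphically onto $H^1(M;\CC)$, and let $\Omega_u=\Omega+u$ for small $u\in\mc U$. Choose a complex vector field $Y$ with $\Omega(Y)=1$. The projection
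$$p_u\beta=\beta-\Omega_u(Y)^{-1}\,\Omega_u\wedge\iota_Y\beta$$
identifies the complex $\mc Q$ of $\Omega_u$ with the fixed space $\ker\iota_Y$, equipped with the differential $d_u=p_ud$. After choosing a metric we obtain Laplacians $\Delta_u=d_ud_u^*+d_u^*d_u$ in degree three, which depend real analytically on $u$. Let $\Pi_u$ be the orthogonal projection onto $\ker\Delta_u$.

\begin{proposition}\label{prop:Z}
The numbers $h$ and $r$ depend only on the class $[\Omega]\in\mc C$. The set $Z$ of points near which $(h,r)$ is not constant is closed in $\mc C$ and has measure zero.
\end{proposition}

\begin{proof}
Locally $\Omega=dz$, and by the Poincar\'e and Dolbeault lemmas $\mc Q$ is a fine resolution of the sheaf $\mc O$ of holomorphic functions of $z$. For each nonzero polynomial $f$ there is an exact sequence of sheaves
$$0\longrightarrow E_f\longrightarrow\mc O\xrightarrow{f(\partial_z)}\mc O\longrightarrow0.$$
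Here $E_f$ is the local system whose fiber is the space of entire solutions of $f(\partial_z)\varphi=0$, with monodromy given by translation by the periods of $\Omega$. The sequence for $f$ maps to the sequence for $fg$ by the inclusion, the identity and $g(\partial_z)$. Some nonzero polynomial in $\partial_z$ annihilates the finite dimensional space $H^\bullet(M;\mc O)$, so the direct limit of the long exact sequences gives
$$H^\bullet(\mc Q)=\varinjlim H^\bullet(M;E_f).$$
The direct system $(E_f)$, which includes the constant sheaf, depends only on the periods. This proves the first claim.

The set $Z$ is closed by definition. Integrating the resolvent of $\Delta_u$ around a small circle about the origin, we obtain, for small $u$, an analytic family of finite dimensional $\Delta_u$-invariant spaces containing $\ker\Delta_u$. So $h$ is locally the nullity of a real analytic family of matrices, and is therefore locally constant off a closed set of measure zero. Where $h$ is locally constant, $\Pi_u$ is analytic, and $r$ is the rank of the analytic family of maps $\Pi_up_u$ on a space of closed real forms representing $H^3(M)$. The same argument now applies to $r$.
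\end{proof}

We call $Z$ the set of \emph{exceptional periods} of $M$.

\subsection{Deformations and topological constraints}

\begin{definition}
A type one generalized Calabi--Yau structure is \emph{unobstructed} if it is the member $u=0$ of a smooth family of such structures $(H_u,e^{\sigma_u}\wedge\Omega_u)$, defined for all small $u\in\mc U$, with $H_u=H$ in case $H$ is exact.
\end{definition}

\begin{theorem}\label{theo:main}
Consider a type one generalized Calabi--Yau structure on $(M^{2n},H)$.
\begin{enumerate}
\item If the structure is unobstructed, then it has arbitrarily small deformations into proper ones, and $b_i(M)\geq2$ for $0<i<2n$.
\item If $[\Omega]\notin Z$, the structure is unobstructed.
\item If $n\leq2$, then $Z$ is empty and $M$ admits a symplectic form.
\item If $M$ is homotopy equivalent to a compact K\"ahler manifold, the structure is unobstructed, and its twisting class vanishes if and only if $H$ is exact. Further, $M$ has a symplectic form and a fibration over $T^2$ whose fibers are symplectic submanifolds, and $abc^{n-1}\neq0$ for some $a,b\in H^1(M)$ and $c\in H^2(M)$.
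\end{enumerate}
\end{theorem}

If the twisting class vanishes, we can arrange that $H+d\sigma=0$ and take $H_u=H$, $\sigma_u=\sigma$. So the structures deformed in \cite{BCG} are unobstructed too.

\begin{proof}
{\it 1.} Choose a small $u$ with $[\Omega_u]\in H^1(M;\Q(i))$. The periods of $\Omega_u$ form a lattice, so $[\Omega_u]=\gamma_1a+\gamma_2b$ for a surjection $(a,b):\pi_1(M)\to\Z^2$. Let $\hat M$ be the corresponding $\Z^2$-cover. A primitive $z:\hat M\to\CC$ of $\Omega_u$ descends to a submersion
$$\pi:M\to\CC/(\Z\gamma_1+\Z\gamma_2),$$
whose fibers are connected and are the leaves of the deformed structure. This structure is therefore proper, and $\hat M\cong F\times\CC$, where $F$ is a fiber. We drop the index $u$.

For the Betti numbers we use the freedom to move $\gamma_1$ and $\gamma_2$ slightly. This does not change the representation $W=H^2(\hat M;\CC)$ of $\Z^2$, which is a finite sum of generalized eigenspaces $W_\chi$ with $\chi=(\chi_1,\chi_2)\in(\CC^*)^2$. Avoiding a countable set of ratios, we may assume that
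\begin{equation}\label{eq:generic}
\text{no weight $\chi$ of $W$ has the form $(e^{\lambda\gamma_1},e^{\lambda\gamma_2})$ or $(e^{\lambda\ol\gamma_1},e^{\lambda\ol\gamma_2})$ with $\lambda\neq0$.}
\end{equation}

We claim that $f(z)=[\omega|_{F\times\{z\}}]\in W$ lies in the summand $W_1$ of the trivial character. Write $H+d\sigma=dz\wedge\beta$. This form is closed, so $d\beta=dz\wedge\beta'$, and its imaginary part is $d\omega$. Cartan's formula then shows that $2i\,\partial_zf=[\beta|_{F\times\{z\}}]$ and that the right hand side is holomorphic in $z$. Thus $f$ is harmonic. Suppose that its component in $W_\chi$ is not identically zero, for some $\chi\neq1$. The values of that component span a subrepresentation. Projecting to a one-dimensional quotient of it, we obtain a nonconstant harmonic function $f_\chi:\CC\to\CC$ with $f_\chi(z+\gamma_j)=\chi_jf_\chi(z)$. One of $\partial_zf_\chi$ and $\partial_z\ol{f_\chi}$ is a nonzero entire function $g$, and $g'/g$ is an elliptic function all of whose poles have positive residue. Hence $g'/g$ is a constant $\lambda$, and $(e^{\lambda\gamma_1},e^{\lambda\gamma_2})$ equals $\chi$ or $\ol\chi$. This contradicts \eqref{eq:generic} and proves the claim.

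It follows that, for $0\leq k\leq n-1$, the nonzero class $[\omega|_F]^k$ lies in the part of $H^{2k}(F)$ on which the monodromy is unipotent. Let $e^{p,q}=\dim H^p(\Z^2;H^q(F))$. As $e^{0,q}$ and $e^{2,q}$ are the dimensions of the invariants and coinvariants, we get
$$e^{0,2k}\geq1,\qquad e^{2,2k}\geq1\qquad(0\leq k\leq n-1).$$
The torus has Euler characteristic zero, so $e^{1,q}=e^{0,q}+e^{2,q}$. In the spectral sequence of $\pi$ the only differentials are $E_2^{0,q}\to E_2^{2,q-1}$, and therefore
\begin{equation}\label{eq:betti}
\begin{aligned}
b_i(M)&\geq e^{1,i-1}=e^{0,i-1}+e^{2,i-1},\\
b_i(M)&\geq(e^{0,i}-e^{2,i-1})+e^{1,i-1}+(e^{2,i-2}-e^{0,i-1})=e^{0,i}+e^{2,i-2}.
\end{aligned}
\end{equation}
The first line gives the result for odd $i$ and the second for even $i$.

\medskip
{\it 2.} Since $h$ is constant near $[\Omega]$, the projections $\Pi_u$ and the Green operators $G_u$ of $\Delta_u$ depend smoothly on $u$ \cite{KS}. Since $r$ is constant too, the kernels of the maps $H^3(M)\to\ker\Delta_u$ induced by $\Pi_up_u$ form a smooth vector bundle. By \eqref{eq:gcy}, its fiber at $u=0$ contains $[H]$. So there is a smooth family of closed real forms $H_u$, with $H_0=H$, such that $p_uH_u$ is $d_u$-exact. If $H$ is exact we take $H_u=H$. The form $\tau_u=p_u(H_u+d\sigma)$ is then $d_u$-exact, and $\tau_0=0$. Setting $\sigma_u=\sigma-d_u^*G_u\tau_u$, we have $\sigma_0=\sigma$ and
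$$p_u(H_u+d\sigma_u)=\tau_u-d_ud_u^*G_u\tau_u=0.$$
This is the second condition in \eqref{eq:gcy}, and the third is open.

\medskip
{\it 3.} The case $n=1$ is clear, so let $n=2$. Then $\mc Q^3$ is the top term of $\mc Q$, and by ellipticity the pairing $\int_Mf\,\beta\wedge\Omega$ identifies the dual of $H^3(\mc Q)$ with the space of functions $f$ satisfying $df\wedge\Omega=0$. These are the global sections of $\mc O$, which are constant by the maximum principle. Thus $\beta\mapsto\int_M\beta\wedge\Omega$ is an isomorphism $H^3(\mc Q)\cong\CC$. As $[\Re\Omega]$ and $[\Im\Omega]$ are independent, Poincar\'e duality shows that $H^3(M)$ maps onto it. So $(h,r)=(1,2)$ on all of $\mc C$, and $Z=\emptyset$. In particular $M$ is an oriented surface bundle over $T^2$. The total space of such a bundle is symplectic, by Geiges \cite{Ge} if the fiber is a torus and by Thurston \cite{Th} otherwise.

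\medskip
{\it 4.} Let $\mc V$ be the set of characters $\chi:\pi_1(M)\to\CC^*$ whose local system has nonzero cohomology in some degree. We use two known results. The first builds on work of Green--Lazarsfeld, Arapura and Simpson, and on the formality of K\"ahler manifolds.

\begin{theorem}[Wang \cite{Wa}; Dimca--Papadima \cite{DP}]\label{theo:jump}
If $M$ is homotopy equivalent to a compact K\"ahler manifold, then $\mc V$ is a finite union of translates of algebraic subtori by characters of finite order. If $v\in H^1(M;\CC)$ and $\exp v\notin\mc V$, then the complex $(H^\bullet(M;\CC),v\,\cup)$ is exact.
\end{theorem}

\begin{theorem}[Aramova--Avramov--Herzog \cite{AAH}]\label{theo:free}
A finite dimensional graded module over the exterior algebra of a finite dimensional complex vector space is free if multiplication by each nonzero vector makes it an exact complex.
\end{theorem}

Let $P\subset H^1(M)$ be the plane spanned by $[\Re\Omega]$ and $[\Im\Omega]$. We first show that
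\begin{equation}\label{eq:acyclic}
\exp v\notin\mc V\quad\text{whenever}\quad\Re v\in P\setminus\{0\}.
\end{equation}
A subtorus which contains a character contains all real powers of its modulus. So if \eqref{eq:acyclic} failed, there would be a unitary character $\chi_0$ with $\chi_0\exp(s\Re v)\in\mc V$ for all real $s$. Represent $\Re v$ by a nowhere zero closed form $\alpha$. On forms with values in the flat unitary bundle of $\chi_0$, the Laplacian of $d+s\,\alpha\wedge$ is $\Delta+sR+s^2|\alpha|^2$, with $R$ of order zero and independent of $s$ (Witten \cite{Wi}). It is strictly positive for large $|s|$, a contradiction.

If $0\neq v\in P\otimes\CC$, then \eqref{eq:acyclic} applies to $v$ or to $iv$. Hence $(H^\bullet(M;\CC),v\,\cup)$ is exact, and $H^\bullet(M;\CC)$ is free over the exterior algebra on $[\Omega]$ and $[\ol\Omega]$.

Next give $\mc A^\bullet$ the differential $d-\lambda\Omega\wedge$ and denote its cohomology by $H^\bullet_\lambda$. The short exact sequence $0\to\mc Q^{\bullet-1}\xrightarrow{\Omega\wedge}\mc A^\bullet\to\mc Q^\bullet\to0$ yields the exact sequence
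\begin{equation}\label{eq:long}
H^2_\lambda\longrightarrow H^2(\mc Q)\xrightarrow{D-\lambda}H^2(\mc Q)\xrightarrow{\Omega\wedge}H^3_\lambda,
\end{equation}
where $D[\beta]=[\beta']$ if $d\beta=\Omega\wedge\beta'$. By \eqref{eq:acyclic}, $H^2_\lambda=0$ for $\lambda\neq0$, so $D$ is nilpotent. If $D\neq0$, there is a nonzero $x\in\ker D\cap\operatorname{im}D$. By \eqref{eq:long} with $\lambda=0$, the class $x$ is represented by a closed form $\beta$ for which $\Omega\wedge\beta$ is exact. Exactness of $(H^\bullet(M;\CC),[\Omega]\,\cup)$ makes $[\beta]$ a multiple of $[\Omega]$, which gives the contradiction $x=0$. So $D=0$, and \eqref{eq:long} shows that $H^3(\mc I)\to H^3(M;\CC)$ is injective. This map sends the twisting class to $[H]$, so one vanishes if and only if the other does.

By \eqref{eq:gcy}, the real class $[H]$ is annihilated by $[\Omega]$, hence also by $[\ol\Omega]$. Freeness gives $[H]=[i\Omega\wedge\ol\Omega\wedge\eta]$ for a closed 1-form $\eta$. We take $\eta$ real, and zero if $H$ is exact. By the injectivity just proved, we can change $\sigma$ by an element of $\mc I^2$ so that
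$$H+d\sigma=i\Omega\wedge\ol\Omega\wedge\eta.$$
The family $\sigma_u=\sigma$, $H_u=i\Omega_u\wedge\ol\Omega_u\wedge\eta-dB$ shows that the structure is unobstructed. The imaginary part of the same equation is $d\omega=0$. Take $u$, $a$, $b$ and $\pi$ as in part 1. For large $t$, the form $\omega+it\,\Omega_u\wedge\ol\Omega_u$ is symplectic on $M$ and on the fibers of $\pi$, and $ab[\omega]^{n-1}\neq0$.
\end{proof}

\begin{remark}
When $H$ is not exact, it must in general be allowed to vary. On $T^4$, take a constant $H$ whose annihilator in $H^1(T^4)$ contains no nonzero rational class. Two independent constant forms in this hyperplane and a suitable constant $\omega$ solve \eqref{eq:gcy}. A proper structure on $(T^4,H)$ would give a rational plane annihilating $[H]$, so there is none.
\end{remark}

\begin{remark}
The harmonic variation of the symplectic class, used in part 1, was discovered by Bailey \cite{Ba}. Part 2 follows the method of the stability theorems of Kodaira and Spencer \cite{KS}. The structure of $\mc V$ was applied to fibered spaces of K\"ahler homotopy type by Qin and Wang \cite{QW}.
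\end{remark}

\section{Generalized Calabi--Yaus from number fields}

By Theorem \ref{theo:main}, a structure which cannot be made proper must have exceptional periods and dimension at least six. We now produce such periods from embeddings of number fields. All the structures we construct have $H=0$.

\subsection{Dimension six}

The Chern class $c_1(\mc F)\in H^2(M)$ of the symplectic vector bundle $(T\mc F,\omega)$ is invariant under deformations. For a proper structure it restricts to the first Chern class of each leaf. In dimension six we can combine this with the following result.

\begin{theorem}[Bauer \cite{Bau}, Li \cite{Li}]\label{theo:BL}
A closed connected symplectic four-manifold with torsion first Chern class has $b_1\leq4$.
\end{theorem}

\begin{theorem}\label{theo:six}
There is a compact six-dimensional type one generalized Calabi--Yau manifold, with $H=0$, whose structure cannot be deformed into a proper one.
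\end{theorem}

\begin{proof}
The manifold will be a circle bundle over a genus three surface bundle over $T^3$. We will show that the fiber of any fibration over $T^2$ has finite covers with large $b_1$, and that $c_1(\mc F)$ vanishes on it.

\medskip
{\it Step 1: the arithmetic data.} Let $\K=\Q(\sqrt[3]2)$, $\Lambda=\Z[\sqrt[3]2]$, $V=\Lambda\otimes\R$ and $T^3=V/\Lambda$. We regard elements of $V^*$ as constant 1-forms on $T^3$. A nonreal embedding of $\K$ extends to a surjective homomorphism of real algebras $\Omega:V\to\CC$, whose kernel is a line $\R t_0$.

Let $G$ be the 1-skeleton of a tetrahedron, with each edge $j=1,\dots,6$ oriented from a vertex $j^-$ to a vertex $j^+$. Write $c_j$ for the coefficient of the edge $j$ in a cycle $c$. In the basis of $H_1(G;\Z)$ given by three faces, the six functions $c_j$ are, up to sign, the three coordinates and their three differences. Hence the forms $c_jc_j'$ are a basis of the lattice of integral symmetric bilinear forms on $H_1(G;\Z)$. Fix an isomorphism of groups $H_1(G;\Z)\cong\Lambda$. There are then unique $m_j\in\operatorname{Hom}(\Lambda,\Z)\subset V^*$ with
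\begin{equation}\label{eq:trace}
\sum_jm_j(x)\,c_jc_j'=\Tr_{\K/\Q}(xcc')\qquad\text{for all }x,c,c'\in\Lambda.
\end{equation}
Since $\K$ is a field, this bilinear form in $c,c'$ is nondegenerate for every nonzero \emph{rational} vector $x\in\K$.

Given $\kappa\in\CC^*$, define a complex cycle $q$ by $\Tr(qx)=\kappa\,\Omega(x)$ for all $x\in\Lambda$. As $\Omega$ is multiplicative, \eqref{eq:trace} gives
\begin{equation}\label{eq:q}
\sum_jc_j\,q_jm_j=\kappa\,\Omega(c)\,\Omega\qquad\text{for all }c\in\Lambda.
\end{equation}
Each function $c\mapsto c_j$ equals $\Tr(k_jc)$ for some nonzero $k_j\in\K$, so $q_j=\kappa\,\Omega(k_j)\neq0$. By \eqref{eq:trace} with $c'=1$, the numbers $m_j(t_0)$ are not all zero. After renumbering the edges and scaling $t_0$ and $\kappa$, we may assume that
$$m_1(t_0)=1,\qquad q_1=i.$$
By \eqref{eq:q}, the cochain $j\mapsto q_jm_j$ with values in $V^*_\CC/\CC\Omega$ vanishes on cycles. So there are $\zeta_v\in V^*_\CC$, one for each vertex, with
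\begin{equation}\label{eq:zeta}
\zeta_{j^-}-\zeta_{j^+}\equiv q_jm_j\pmod\Omega,\qquad\zeta_{1^-}=0.
\end{equation}

\medskip
{\it Step 2: the manifold.} For each vertex $v$, let $S_v$ be the interior of an oriented pair of pants, with three collars having disjoint closures, labelled by the edges at $v$. If $v=j^\pm$, give the collar $j$ oriented coordinates $(s_j,\phi_j^\pm)\in(0,1)\times\R/\Z$. The missing boundary circle is at $s_j=1$ for $v=j^-$ and at $s_j=0$ for $v=j^+$. Glue the four manifolds $X_v=S_v\times T^3$ along their collars, preserving $s_j$ and $x\in T^3$, by
$$\phi_j^+=\phi_j^-+m_j(x).$$
The result is a closed five-manifold $X$, an oriented surface bundle over $T^3$. The open sets $X_v$ overlap in six disjoint necks $N_j\cong(0,1)\times T^4$. The functions $s_j$ define a map $X\to G$ which is surjective on fundamental groups.

Let $\psi$ be a smooth function on $[0,1]$ equal to $0$ near $0$ and to $1$ near $1$, and let $a_j=d\psi(s_j)$, a closed 1-form on $X$ supported in $N_j$. Let $(\psi_v)$ be the partition of unity subordinate to $(X_v)$ with $\psi_{j^+}=\psi(s_j)$ on $N_j$. For a large integer $k$, to be chosen in Step 3, put
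$$e=a_1\wedge(d\phi_1^-+k\,m_1).$$
This form is closed and represents an integral class, and its integral over a fiber of $X\to T^3$ is $1$. We let $M\to X$ be a principal circle bundle with a connection form $\theta$ such that $d\theta=e$. Pullbacks are omitted from the notation.

\medskip
{\it Step 3: the structure.} For a real or complex cycle $c$, the cycle condition at $v$ says that there is a closed 1-form $\beta_v^c$ on $S_v$ equal to $c_j\,d\phi_j^\pm$ on each collar. On $N_j$ we have
\begin{equation}\label{eq:beta}
\beta^c_{j^+}-\beta^c_{j^-}=c_jm_j.
\end{equation}
By \eqref{eq:zeta} and \eqref{eq:beta}, the closed forms $\beta_v^q+\zeta_v+ik\,m_1$ agree modulo $\Omega$ on the overlaps. So
$$\zeta=\sum_v\psi_v(\beta_v^q+\zeta_v)+ik\,m_1$$
agrees with each of them modulo $\Omega$, and $d\zeta\wedge\Omega=0$. On $N_1$ we have $\zeta\equiv i(d\phi_1^-+k\,m_1)$, so $\zeta\wedge e\wedge\Omega=0$ as well.

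Choose nonnegative, compactly supported 2-forms $\mu_v$ on $S_v$, each positive on a large enough compact set that the closed form $\mu=\sum\mu_v$ is positive on the fibers of $X\to T^3$. On $M$ define
$$\sigma=\zeta\wedge\theta+i\mu.$$
Then $d\sigma\wedge\Omega=(d\zeta\wedge\theta-\zeta\wedge e)\wedge\Omega=0$, and $\omega=\eta\wedge\theta+\mu$, where $\eta=\Im\zeta$.

Let $E\subset TX$ be the real kernel of $\Omega$. On $X_v$ it is $TS_v\oplus\R t_0$, so $\mu\wedge m_1$ is nowhere zero on $E$. Since $\eta-k\,m_1$ does not depend on $k$, we can fix $k$ so large that $\mu\wedge\eta$ is nowhere zero on $E$ and $\eta(t_0)=\Im\zeta_v(t_0)+k>0$ on every $X_v$. On $T\mc F$ we then have $\omega^2=2\mu\wedge\eta\wedge\theta\neq0$. Hence \eqref{eq:gcy} holds with $H=0$.

\medskip
{\it Step 4: cohomology.} Let $A\subset H^1(X)$ be the pullback of $H^1(G)$, which is spanned by the $[a_j]$. We claim that
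\begin{equation}\label{eq:cohomology}
H^1(M)=A\oplus V^*,\qquad c_1(\mc F)\in A\cdot V^*,
\end{equation}
where $A\cdot V^*$ is the span of the products.

A class in $H^1(X)$ restricts on $X_v$ to the sum of a class on $S_v$ and some $\xi_v\in V^*$. Comparing the two restrictions to $N_j$, we find that the coefficients of $d\phi_j^-$ and $d\phi_j^+$ have a common value $c_j$, and that $\xi_{j^-}-\xi_{j^+}=c_jm_j$. By Stokes' theorem $c$ is a cycle, and the last equation gives $\sum c_j'c_jm_j=0$ for every cycle $c'$. By \eqref{eq:trace}, $c=0$. So the classes on the planar surfaces $S_v$ vanish and all the $\xi_v$ coincide. The Mayer--Vietoris sequence now gives $H^1(X)=A\oplus V^*$, a splitting defined over $\Q$. As $[e]\neq0$, the Gysin sequence gives $H^1(M)=H^1(X)$.

The generator of the circle action and the horizontal lift of a section of $E$ on which $\eta=1$ span a trivial symplectic subbundle of $T\mc F$. Its symplectic complement is isomorphic to the pullback of $\ker(\eta|_E)$. So $c_1(\mc F)$ is, up to sign, the pullback of the Euler class of this plane bundle. Over $X_v$ the bundle is isomorphic to $TS_v$, because $\eta(t_0)\neq0$, and is therefore trivial. By Mayer--Vietoris, its Euler class lies in the span of $A\cdot V^*$ and the classes $[a_j\wedge d\phi_j^\pm]$. At a given vertex $v$ the three forms $a_j\wedge d\phi_j^\pm$ are cohomologous, since they come from compactly supported forms of integral one on $S_v$. The two forms belonging to a given edge differ by $a_j\wedge m_j$. Thus all these classes are congruent to $[e]$ modulo $A\cdot V^*$. Since $e$ is exact on $M$, this proves \eqref{eq:cohomology}.

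We also record two relations in cohomology:
\begin{equation}\label{eq:relations}
A\cdot A=0,\qquad\sum_jc_j\,[a_j\wedge m_j]=0\quad\text{for every real cycle }c.
\end{equation}
The first holds because $a_j\wedge a_l=0$ for all $j,l$. The second holds because $\sum c_j\,a_j\wedge m_j=d\sum\psi_v\beta_v^c$, by \eqref{eq:beta}.

\medskip
{\it Step 5: the obstruction.} Let $\pi:M\to T^2$ be any fiber bundle with connected fiber $F$. The image of $\pi_1(F)$ in the free group $\pi_1(G)$ of rank three is finitely generated and normal. It is nontrivial because the quotient is abelian. By Schreier's theorem on normal subgroups of free groups, it has finite index. Consequently $A\to H^1(F)$ is injective. Moreover $\pi_1(F)$ surjects onto a nonabelian free group, so $F$ has connected finite covers with arbitrarily large $b_1$.

The rational plane $P=\pi^*H^1(T^2)$ restricts to zero on $F$, so $P\cap A=0$. Its projection to $V^*$ is therefore a rational plane, that is, the annihilator $t^\perp$ of some nonzero $t\in\K$. On $F$, each element of $t^\perp$ is cohomologous to an element of $A$. By the first relation in \eqref{eq:relations}, $A\cdot t^\perp$ restricts to zero on $F$.

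Choose $\tau\in V^*$ with $\tau(t)=1$, so that $m_j-m_j(t)\tau\in t^\perp$. By the second relation,
$$\Big(\sum_jc_j\,m_j(t)\,[a_j]\Big)\cdot\tau$$
restricts to zero on $F$ for every real cycle $c$. By \eqref{eq:trace}, the class in parentheses takes the value $\Tr(tcc')$ on a cycle $c'$. As $t$ is a nonzero element of $\K$, this class runs through all of $A$ when $c$ varies. Hence all of $A\cdot V^*$, and in particular $c_1(\mc F)$, restricts to zero in $H^2(F)$.

Suppose now that the structure deforms into a proper one, and apply the above to its fibration by leaves. Then $F$ is a closed symplectic four-manifold with torsion first Chern class, and so is each of its finite covers. Some of these have $b_1>4$, contradicting Theorem \ref{theo:BL}.
\end{proof}

\begin{remark}
The form $\eta\wedge\theta+\mu$ is a foliated version of the invariant symplectic forms on circle bundles over fibered three-manifolds \cite{FGM,FV}, which need a fibered class whose product with the Euler class is zero. Here the form $\zeta$ supplies the analogous class, and it exists because the bilinear form \eqref{eq:trace} degenerates at the irrational vector $t_0$. The proof excludes every proper structure with the same $c_1(\mc F)$. We do not know whether this six-manifold has a proper structure with a different Chern class.
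\end{remark}

\subsection{Higher dimensions}

The remaining examples are built from torus bundles. On $\CC\times(\R^2\times\CC)$, with coordinates $(z;y_1,y_2,w)$, consider
\begin{equation}\label{eq:sigma2}
\sigma_2=e^z\,dy_2\wedge d\ol w+ie^{-z}\,dy_1\wedge dw.
\end{equation}
Its coefficients are holomorphic in $z$, so $d\sigma_2\wedge dz=0$. Writing $x=\Re z$ and $e^{-i\Im z}dw=\nu+i\nu'$ with $\nu,\nu'$ real, we have
$$\Im\sigma_2=e^{-x}\,dy_1\wedge\nu-e^x\,dy_2\wedge\nu',$$
which is nondegenerate on $\R^2\times\CC$ for every $z$.

\begin{theorem}\label{theo:eight}
For every $n\geq4$ there is a compact type one generalized Calabi--Yau manifold $M^{2n}$, with $H=0$, such that no fiber of any fiber bundle $M\to T^2$ admits a symplectic form. In particular, $M$ has no proper type one generalized Calabi--Yau structure, for any 3-form.
\end{theorem}

\begin{proof}
Let $\K$ be the field generated by a root of $x^4-x-1$. This polynomial has Galois group $S_4$ and exactly two real roots. The two real embeddings $y_1,y_2$ and a complex embedding $w$ are coordinates on $\K\otimes\R\cong\R^2\times\CC$. Let $T$ be the quotient of this space by the ring of integers. By Dirichlet's theorem, the units with $y_1,y_2>0$ form a group $U\cong\Z^2$, on which the only linear relation among $\log y_1$, $\log y_2$ and $\log|w|$ is the one given by $y_1y_2|w|^2=1$. So the character $\chi=y_1w$ of $U$ is not unitary, and $\chi^{-1}=y_2\ol w$. Choose a basis $u_1,u_2$ of $U$ and logarithms $\lambda_j$ of $\chi(u_j)$ with $\Re\lambda_1\neq0$.

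The group $U$ acts on $T$ by multiplication. An element $u\neq1$ has no eigenvalue $1$ on $H^1(T)$, and it has none on $H^2(T)$ either. Indeed, if the product of two distinct embeddings took the value $1$ on $u$, then by Galois symmetry all six such products would, forcing $u^2=1$ and so $u=1$.

Let $\Sigma$ be a closed surface of genus two, with an area form $\omega_\Sigma$ and a closed 1-form $a$ representing a nonzero integral class. Let $N=\Sigma\times\R^2/\Z^2$, with coordinates $(s,t)$ on the second factor, and let $M_0\to N$ be the flat $T$-bundle with monodromy
$$\varrho:\pi_1(N)\to U,\qquad\varrho(\gamma)=u_1^{\int_\gamma ds}\,u_2^{\int_\gamma a}.$$
That is, $M_0$ is the quotient of $\tilde N\times T$ by $(p,y)\mapsto(\gamma p,\varrho(\gamma)y)$. Put
$$\Omega=\lambda_1\,ds+\lambda_2\,a+2\pi i\,dt,$$
and let $z$ be a primitive of $\Omega$ on the universal cover $\tilde N$. Then $\gamma^*e^z=\chi(\varrho(\gamma))\,e^z$, so \eqref{eq:sigma2} descends to $M_0$. The form $\sigma=\sigma_2+i\omega_\Sigma$ satisfies $d\sigma\wedge\Omega=0$ and
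$$\omega^3\wedge\Omega\wedge\ol\Omega=-12\pi i\,(\Re\lambda_1)\,(\Im\sigma_2)^2\wedge\omega_\Sigma\wedge ds\wedge dt\neq0.$$
Adding the Fubini--Study form to $\omega$, we obtain a solution of \eqref{eq:gcy} with $H=0$ on $M=M_0\times\CC P^{n-4}$.

Let $M\to T^2$ be a fiber bundle with fiber $F$. Lifting the map to a finite cover of $T^2$, we may assume that $F$ is connected. Since $U$ has no invariants in $H^1(T)$, we have $H^1(M)=H^1(N)$. So the induced map $\pi_1(M)\to\Z^2$ factors through a surjection
$$\varphi:\pi_1(N)=\pi_1(\Sigma)\times\Z^2\to\Z^2.$$
Its kernel $\Gamma$ is the image of $\pi_1(F)$, and is finitely generated.

We claim that $\varphi$ is injective on the factor $\Z^2$. If not, there is a surjection $\ell:\Z^2\to\Z$ such that $\ell\varphi$ factors through $\pi_1(\Sigma)$. The kernel of $\ell\varphi$ is generated by $\Gamma$ and one more element, and it surjects onto the fundamental group of an infinite cyclic cover of $\Sigma$. The latter group is not finitely generated, which proves the claim.

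It follows that $\Gamma$ projects isomorphically onto a finite index subgroup of $\pi_1(\Sigma)$. So the cover $\hat N=\tilde N/\Gamma$ is homotopy equivalent to a surface. Also $[a]$ is nonzero on $\Gamma$, so $\varrho(\Gamma)\neq\{1\}$.

Let $\hat M_0\to\hat N$ be the pullback of the torus bundle. The fiber $F$ is homotopy equivalent to the $\Z^2$-cover $\hat M_0\times\CC P^{n-4}$ of $M$. In the spectral sequence of $\hat M_0\to\hat N$ we have $E_2^{0,2}=H^2(T)^\Gamma=0$, and $E_2^{p,q}=0$ for $p>2$. So every class in $H^2(\hat M_0)$ has filtration at least one, and a product of three such classes is zero. Hence $c^{n-1}=0$ for every $c\in H^2(F)$, and the closed $(2n-2)$-manifold $F$ is not symplectic.
\end{proof}

\subsection{Betti numbers}

The inequalities \eqref{eq:betti} hold for any fiber bundle over $T^2$ with connected fiber, and there $e^{0,0}=e^{2,0}=1$. So every compact type one generalized Calabi--Yau has $b_1\geq2$ and $b_2\geq1$. From dimension six on, there is no better bound in degrees up to three.

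\begin{theorem}\label{theo:betti}
For every $n\geq3$ there is a compact proper type one generalized Calabi--Yau manifold $M^{2n}$, with $H=0$, such that $b_1(M)=2$, $b_2(M)=1$ and $b_3(M)=0$. It admits no symplectic form.
\end{theorem}

\begin{proof}
Let $C\in SL(3,\Z)$ have characteristic polynomial $x^3-x-1$. In suitable coordinates $(y,w)$ on $\R^3\cong\R\times\CC$ it acts by $(y,w)\mapsto(e^{-\lambda-\ol\lambda}y,e^\lambda w)$, with $\Re\lambda\neq0$. We use three blocks, each consisting of a torus, an automorphism of it, and a 2-form depending on $z$.

The first two blocks are $S^1\times T^3$, with coordinates $(y_1;y_2,w)$, the automorphism $1\oplus C$ or $-(1\oplus C)$, and the form $\sigma_2$ of \eqref{eq:sigma2}. The third is $T^3\times T^3$, with coordinates $(y_1,w_1;y_2,w_2)$, the automorphism $C\oplus C$ and the form
$$\sigma_3=e^z(dy_1\wedge d\ol w_1+dy_2\wedge d\ol w_2)+ie^{-2z}\,dw_1\wedge dw_2.$$
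In the notation used for $\sigma_2$,
$$\Im\sigma_3=-e^x(dy_1\wedge\nu_1'+dy_2\wedge\nu_2')+e^{-2x}(\nu_1\wedge\nu_2-\nu_1'\wedge\nu_2'),$$
which is nondegenerate on the torus for every $z$. In each block, the form is invariant under the automorphism combined with $z\mapsto z+\lambda$.

As $n-1\geq2$, we can write $n-1=3k+2l$ with $k\geq0$ and $l\in\{0,1,2\}$. Take the product $T$ of $k$ copies of the third block and $l$ distinct blocks among the first two. Let $\Phi$ be the product of the automorphisms and $\sigma$ the sum of the forms. Let $M$ be the quotient of $\CC\times T$ by the commuting maps
$$(z,p)\mapsto(z+\lambda,\Phi p),\qquad(z,p)\mapsto(z+2\pi i,-p).$$
Both preserve $\sigma$ and $\Omega=dz$. These forms solve \eqref{eq:gcy} with $H=0$, and the leaves are the fibers of $M\to\CC/(\Z\lambda+2\pi i\Z)$.

The second map acts by $-1$ on $H^1(T)$ and $H^3(T)$. The eigenvalues of $\Phi$ on $H^1(T)$ have modulus $e^{\Re\lambda}$ or $e^{-2\Re\lambda}$, apart from at most one eigenvalue $1$ and at most one eigenvalue $-1$. So $\Phi$ has no eigenvalue $1$ on $H^2(T)=\wedge^2H^1(T)$. Hence $H^\bullet(\Z^2;H^q(T))=0$ for $q=1,2,3$, and pullback from the base is an isomorphism $H^i(T^2)\cong H^i(M)$ for $i\leq3$. This gives the Betti numbers. It also shows that every class in $H^2(M)$ has square zero, so $M$ is not symplectic.
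\end{proof}

\begin{remark}
The actions of units on tori in the last two proofs are those which Oeljeklaus and Toma \cite{OT} and Inoue \cite{In} used to construct non-K\"ahler complex manifolds.
\end{remark}

Together these results determine the dimensions in which the hypothesis on the twisting class can be dropped.

\begin{corollary}
For each of the following properties, all compact connected type one generalized Calabi--Yau manifolds of dimension $2n$ have that property if and only if $n\leq2$:
\begin{enumerate}
\item the structure can be deformed into a proper one;
\item $b_i(M)\geq2$ for $0<i<2n$;
\item $M$ admits a symplectic form.
\end{enumerate}
\end{corollary}

\begin{proof}
For $n\leq2$ all three properties follow from Theorem \ref{theo:main}. For $n\geq3$ the first fails by Theorems \ref{theo:six} and \ref{theo:eight}, and the other two fail by Theorem \ref{theo:betti}.
\end{proof}

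\begin{thebibliography}{99}\small

\bibitem{AAH} A. Aramova, L. L. Avramov and J. Herzog, \emph{Resolutions of monomial ideals and cohomology over exterior algebras}, Trans. Amer. Math. Soc. \textbf{352} (2000), 579--594.

\bibitem{Ba} M. Bailey, \emph{Symplectic foliations and generalized complex structures}, Canad. J. Math. \textbf{66} (2014), 31--56. See also arXiv:1201.0791, Chapter 3.

\bibitem{BCG} M. Bailey, G. R. Cavalcanti and M. Gualtieri, \emph{Type one generalized Calabi--Yaus}, J. Geom. Phys. \textbf{120} (2017), 89--95, arXiv:1611.04319.

\bibitem{Bau} S. Bauer, \emph{Almost complex 4-manifolds with vanishing first Chern class}, J. Differential Geom. \textbf{79} (2008), 25--32, arXiv:math/0607714.

\bibitem{CG04} G. R. Cavalcanti and M. Gualtieri, \emph{Generalized complex structures on nilmanifolds}, J. Symplectic Geom. \textbf{2} (2004), 393--410.

\bibitem{CG18} G. R. Cavalcanti and M. Gualtieri, \emph{Stable generalized complex structures}, Proc. Lond. Math. Soc. \textbf{116} (2018), 1075--1111.

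\bibitem{DP} A. Dimca and \c{S}. Papadima, \emph{Nonabelian cohomology jump loci from an analytic viewpoint}, Commun. Contemp. Math. \textbf{16} (2014), arXiv:1206.3773.

\bibitem{FGM} M. Fern\'andez, A. Gray and J. W. Morgan, \emph{Compact symplectic manifolds with free circle actions, and Massey products}, Michigan Math. J. \textbf{38} (1991), 271--283.

\bibitem{FV} S. Friedl and S. Vidussi, \emph{Construction of symplectic structures on 4-manifolds with a free circle action}, arXiv:1102.0821.

\bibitem{Ge} H. Geiges, \emph{Symplectic structures on $T^2$-bundles over $T^2$}, Duke Math. J. \textbf{67} (1992), 539--555.

\bibitem{Gu} M. Gualtieri, \emph{Generalized complex geometry}, Ann. of Math. \textbf{174} (2011), 75--123.

\bibitem{Hi} N. Hitchin, \emph{Generalized Calabi--Yau manifolds}, Q. J. Math. \textbf{54} (2003), 281--308.

\bibitem{In} M. Inoue, \emph{On surfaces of class $\mathrm{VII}_0$}, Invent. Math. \textbf{24} (1974), 269--310.

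\bibitem{KS} K. Kodaira and D. C. Spencer, \emph{On deformations of complex analytic structures, III}, Ann. of Math. \textbf{71} (1960), 43--76.

\bibitem{Li} T.-J. Li, \emph{Quaternionic bundles and Betti numbers of symplectic 4-manifolds with Kodaira dimension zero}, Int. Math. Res. Not. (2006), arXiv:math/0612180.

\bibitem{OT} K. Oeljeklaus and M. Toma, \emph{Non-K\"ahler compact complex manifolds associated to number fields}, Ann. Inst. Fourier \textbf{55} (2005), 161--171.

\bibitem{PP} D. Pal and M. Poddar, \emph{Strong generalized holomorphic principal bundles}, arXiv:2404.18113.

\bibitem{QW} L. Qin and B. Wang, \emph{A family of compact complex-symplectic Calabi--Yau manifolds that are nonk\"ahler}, arXiv:1601.04337.

\bibitem{Th} W. P. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\bibitem{Ti} D. Tischler, \emph{On fibering certain foliated manifolds over $S^1$}, Topology \textbf{9} (1970), 153--154.

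\bibitem{Wa} B. Wang, \emph{Torsion points on the cohomology jump loci of compact K\"ahler manifolds}, Math. Res. Lett. \textbf{23} (2016), 545--563, arXiv:1312.6619.

\bibitem{Wi} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982), 661--692.

\end{thebibliography}

\end{document}
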